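\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\calS}{{\cal S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Peq}{P_{\rm eq}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Work Extraction and the Complexity of Punctured Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An information engine turns the redundancy of a digital tape into work. For an
individual binary sequence, the known limit on the work per bit is $kT$ times
the difference between $\ln 2$ and the Lempel--Ziv (LZ) complexity. We prove a
stronger law for every finite--state engine that undergoes $L$ thermal
relaxations per bit, such as one autonomous ratchet ($L=1$) or a cascade of $L$
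ratchets: the work is bounded by the redundancy that survives when each bit is
hidden with probability $1/(L+1)$. This probability is best possible, and it
does not depend on the number of states. It follows, first, that at most a
fraction $L/(L+1)$ of the LZ limit can be extracted. Secondly, there are
sequences that can be compressed to half their length, and yet no single
ratchet, however large, extracts from them more than an arbitrarily small work
per bit. Third, together with an explicit engine, the law shows that the
worst--case loss relative to the LZ limit is of exact order $1/L$. Finally, we
find the exact maximum work of a single ratchet at each value of the complexity,
and we extend the law to larger alphabets.
\end{abstract}

\section{Introduction}

The idea that information can serve as a fuel goes back to Maxwell's demon, to
Szilard's one--particle engine \cite{Szilard29} and to Landauer's principle
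\cite{Landauer61}. Mandal and Jarzynski \cite{MJ12} gave it a concrete form: an
autonomous device, governed by a Markov jump process, which lifts a mass while
it randomizes the bits of a passing tape. Its average work is at most $kT$ times
the entropy gained by the tape.

Merhav \cite{M15} showed, for a two--state version of this device, that the
bound persists for correlated bits. He also showed that for an individual
(deterministic) sequence, the input entropy can be replaced by the Lempel--Ziv
(LZ) complexity \cite{ZL78}. Devices with internal memory, called ratchets, were
analyzed for random tapes in \cite{BMC16}, \cite{BMC17a}, \cite{BMC17b} and
\cite{M17}, among others. For individual sequences, the strongest result we know
of is the recent one in \cite{M26}. There, the engine is a cascade of
finite--state ratchets, each handling one segment of the tape at a time. The work
per bit is shown to be at most $kT[\ln 2-\bar H(\bx)]$, where $\bar H(\bx)$ is
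the asymptotic block LZ complexity of the sequence $\bx$. We call this the
{\it LZ limit}. It is approached when the segment length and the number of
ratchets grow without bound, but the converse bound of \cite{M26} is the same
for one ratchet as for many.

There is evidence that a short cascade must do worse. Boyd, Mandal and
Crutchfield \cite{BMC17b} showed, in a discrete--time model, that memory does
not help a ratchet on a tape of independent bits, and that the entropic bound is
not attained there. Stopnitzky {\it et al.}\ \cite{SSOA19} found numerically
that continuous--time ratchets with two internal states perform poorly on the
tape $0101\ldots$. For one system with a given initial distribution, $L$
relaxation steps are known to dissipate an amount of order $1/L$
\cite{NSAA85}, \cite{AHYKW26}. These results do not say what an engine with a
very large memory can do on a tape with long--range structure.

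In this paper, we consider engines that undergo $L$ relaxation stages per bit,
with any finite number of states, and we obtain the following results.
\begin{enumerate}
\item A one--parameter family of second laws, valid for every input
distribution. One end of the family is the usual entropic bound. The other end
bounds the work by the redundancy of a {\it punctured} tape, in which each bit is
hidden with probability $1/(L+1)$. The constants are optimal.
\item For every individual sequence, the work is at most $L/(L+1)$ times the LZ
limit. For $L=1$, we find the best possible bound in terms of $\bar H(\bx)$.
\item There are sequences whose LZ limit is $kT\ln 2/(L+1)$ per bit, but which
yield an arbitrarily small work per bit to every $L$--stage engine.
\item For every sequence, some $L$--stage engine comes within $O(kT/L)$ of the LZ
limit. Hence the loss in the previous item has the right order.
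\item A version for general alphabets, and so also for segments. It tightens the
converse of \cite{M26} for each of the engines considered there.
\end{enumerate}

Two ideas are borrowed. One is the bound of Shiraishi and Saito \cite{SS19} on
the entropy produced in a relaxation. The other is the extension of a
single--letter inequality to vectors by means of random subsets of coordinates,
which was used for memoryless channels by Samorodnitsky \cite{Sam16} and by
Polyanskiy and Wu \cite{PW17}. Inequality (\ref{key}) below connects the two,
for a device that has memory and reads its input without noise.

\section{Notation Conventions}

Capital letters denote random variables, and lower case letters denote their
values. We write $X_i^j=(X_i,\ldots,X_j)$ and $X^n=X_1^n$. For a set of indices
$A$, of size $|A|$, we write $X_A=(X_t,\ t\in A)$. Logarithms are natural. The
entropy of a random variable or of a distribution is $H(\cdot)$, the
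Kullback--Leibler divergence is $D(\cdot\|\cdot)$, and their binary versions are
$h(a)$ and $d(a\|b)$. Their standard properties can be found in \cite{CT06}. The
uniform distribution on the tape alphabet is $U$, and $[a]_+=\max\{a,0\}$.
Average work is written $\av{W}$, and other expectations are written $\bE$.

For $0\le\epsilon\le1$, let $A$ be a random subset of $\{1,\ldots,n\}$ from which
each index is omitted independently with probability $\epsilon$. The {\it
punctured redundancy} of a binary random vector $X^n$ is
\begin{equation}
\label{phidef}
\Phi_\epsilon(X^n)=\bE\big\{|A|\ln 2-H(X_A)\big\},
\end{equation}
where the entropy is computed for each fixed $A$ and then averaged over $A$.
Thus $\Phi_0(X^n)=n\ln 2-H(X^n)$ is the ordinary redundancy, and $\Phi_1(X^n)=0$.

\section{Setup Description, Preliminaries and Objectives}

The engine has a set $\calS$ of $s$ internal states and is in contact with a heat
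bath at temperature $T$. Cycle number $t$ starts at the composite state
$(S_t,X_t)$, where $X_t$ is the incoming bit. It ends at $(S_{t+1},Y_t)$, where
$Y_t$ is the outgoing bit. Every cycle consists of the same $L$ {\it stages}. In
stage $i$, the composite state $\xi\in\calS\times\{0,1\}$ evolves for a time
$\tau_i\in[0,\infty]$ as a Markov jump process. Its rates are constant in time
and obey detailed balance with respect to a finite energy function $E_i(\xi)$.
The process need not be irreducible, and its thermal noise is independent of the
input tape and of the past. As in \cite{M15}, \cite{M17} and \cite{M26}, the work
of a stage is the final value of $E_i$ minus its initial value.\footnote{This is
the heat drawn from the bath. If work is counted at the switching instants
instead, as in \cite{SSOA19}, the total changes by a term that is bounded in
$n$.} The total work of $n$ cycles is $W_n$.

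The device of \cite{M15} has $L=s=1$, and the ratchets of \cite{MJ12} and
\cite{M17} have $L=1$. A cascade of $L$ ratchets, each reading the output of the
preceding one, is also included. Indeed, we may let every bit pass through the
whole cascade before the next bit enters. Then $S_t$ is the list of the states of
all ratchets, and stage $i$ acts only on the bit and on the $i$--th entry. Our
model also permits the stages to share one memory.

We need two facts about a single stage. The first is that if a stage takes the
distribution of $\xi$ from $p$ to $p'$, then
\begin{equation}
\label{stage}
\frac{\av{W}}{kT}\le H(p')-H(p)-D(p\|p').
\end{equation}
This is the inequality of \cite{SS19}, and we include a short proof. Let $\Peq$
be the Boltzmann distribution of the stage. Since the energy is $-kT\ln\Peq$ up
to a constant,
\[
\frac{\av{W}}{kT}=H(p')-H(p)-[D(p\|\Peq)-D(p'\|\Peq)].
\]
Let $Q$ be the transition matrix over {\it half} the duration of the stage, and
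let $\mu=pQ$, so that $p'=\mu Q$. Then
\begin{align}
D(p\|\Peq)-D(p'\|\Peq)&\ge D(p\|\Peq)-D(\mu\|\Peq)\nonumber\\
&=\sum_{\xi,\xi'}p(\xi)Q(\xi,\xi')
\ln\frac{p(\xi)Q(\xi,\xi')}{\mu(\xi')Q(\xi',\xi)}\nonumber\\
&\ge D(p\|p').
\end{align}
The first line is the data processing inequality, the second is detailed balance,
and the third is the log--sum inequality, applied to the sum over $\xi'$.

The second fact concerns what we call a {\it complete} stage. Divide the
composite states into classes, and choose a strictly positive distribution $q$ on
each class. Set $E=-kT\ln q$, allow all jumps within classes and none between
them, and take $\tau=\infty$. Starting from $\xi$, the stage draws a fresh state
from $q$ in the class of $\xi$, and
\begin{equation}
\label{complete}
\frac{\av{W}}{kT}=H(q)+\ln q(\xi).
\end{equation}
If $\xi$ has the distribution $p$ on that class, this averages to
$H(q)-H(p)-D(p\|q)$.

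Dropping the last term of (\ref{stage}) leads to the entropic bounds of
\cite{M15} and \cite{M26}. That term depends on the inner workings of the engine.
Our objective is to convert it into a quantity that depends only on the tape.

\section{Correlated Input Bits}

The purpose of this section is to prove our main result. {\it For every
$L$--stage engine with $s$ states, every joint distribution of $(S_1,X^n)$, and
every $\epsilon'\in[0,1]$,}
\begin{equation}
\label{main}
\av{W_n}\le kT\left[\Phi_\epsilon(X^n)-\Phi_{\epsilon'}(Y^n)+\ln s\right],
\qquad \epsilon=\frac{\epsilon'}{1+L\epsilon'}.
\end{equation}
{\it In particular, taking $\epsilon'=1$,}
\begin{equation}
\label{main1}
\av{W_n}\le kT\left[\Phi_{1/(L+1)}(X^n)+\ln s\right].
\end{equation}

We begin with one cycle. For a distribution $p$ of a pair $(S,X)$, let
$\Psi(p)=\ln 2-H(X|S)$. In Appendix A, we prove that any two such distributions
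satisfy
\begin{equation}
\label{key}
D(p\|q)+c\,\Psi(q)\ge\frac{c}{1+c}\,\Psi(p),\qquad 0\le c\le 1.
\end{equation}
Let $p_0$ be the distribution of the pair $(S,X)$ at the start of a cycle. Let
$p_i$ be the distribution after stage $i$, so that $p_L$ governs the final pair
$(S',Y)$. Apply (\ref{key}) to $(p_{L-1},p_L)$ with $c=\epsilon'$, then to
$(p_{L-2},p_{L-1})$ with $c=\epsilon'/(1+\epsilon')$, and so on. Each step
increases $1/c$ by one, and therefore
\begin{equation}
\label{iterated}
\sum_{i=1}^LD(p_{i-1}\|p_i)+\epsilon'\Psi(p_L)\ge\epsilon\Psi(p_0).
\end{equation}
Summing (\ref{stage}) over the stages and using (\ref{iterated}), we find that
the work of the cycle obeys
\begin{align}
\frac{\av{\Delta W}}{kT}&\le H(p_L)-H(p_0)-\sum_{i=1}^LD(p_{i-1}\|p_i)\nonumber\\
&=H(S')-H(S)+\Psi(p_0)-\Psi(p_L)-\sum_{i=1}^LD(p_{i-1}\|p_i)\nonumber\\
&\le H(S')-H(S)+(1-\epsilon)\Psi(p_0)-(1-\epsilon')\Psi(p_L).
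\label{cycle}
\end{align}

We now pass to $n$ cycles. Let $V$ be any collection of outputs that precede
cycle $t$ and inputs that follow it. Given $(S_t,X_t)$, cycle $t$ is independent
of $V$. We may therefore apply (\ref{cycle}) conditionally on each value of $V$,
and then average:
\begin{align}
\frac{\av{\Delta W_t}}{kT}\le{}&H(S_{t+1}|V)-H(S_t|V)
+(1-\epsilon)[\ln 2-H(X_t|S_t,V)]\nonumber\\
&-(1-\epsilon')[\ln 2-H(Y_t|S_{t+1},V)].
\label{cond}
\end{align}
Let $A$ and $A'$ be independent random subsets of $\{1,\ldots,n\}$, with omission
probabilities $\epsilon$ and $\epsilon'$. For $1\le t\le n+1$, let
$A_t=A\cap\{t,\ldots,n\}$ and $A'_t=A'\cap\{1,\ldots,t-1\}$, and define
\begin{equation}
J_t=\bE\big\{(|A_t|+|A'_t|)\ln 2-H(S_t,X_{A_t},Y_{A'_t})\big\}.
\end{equation}
Put $V=(X_{A_{t+1}},Y_{A'_t})$, and let $|V|$ be its number of bits. The events
$t\in A$ and $t\in A'$ are independent of the sets that define $V$. Hence, by the
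chain rule,
\begin{align*}
J_t&=\bE\big\{|V|\ln 2-H(V)-H(S_t|V)+(1-\epsilon)[\ln 2-H(X_t|S_t,V)]\big\},\\
J_{t+1}&=\bE\big\{|V|\ln 2-H(V)-H(S_{t+1}|V)
+(1-\epsilon')[\ln 2-H(Y_t|S_{t+1},V)]\big\}.
\end{align*}
Averaging (\ref{cond}) over the sets thus gives
$\av{\Delta W_t}\le kT(J_t-J_{t+1})$, and so $\av{W_n}\le kT(J_1-J_{n+1})$.
Finally, $J_1\le\Phi_\epsilon(X^n)$ and
$J_{n+1}\ge\Phi_{\epsilon'}(Y^n)-\ln s$. This proves (\ref{main}).

\medskip\noindent
{\bf Discussion.}
At $\epsilon'=0$, eq.\ (\ref{main}) is the familiar bound
$kT[H(Y^n)-H(X^n)+\ln s]$. To compare the other end with it, note that the chain
rule gives $H(X_A)\ge\sum_{t\in A}H(X_t|X^{t-1})$. Averaging over $A$,
\begin{equation}
\label{shearer}
\Phi_\epsilon(X^n)\le(1-\epsilon)[n\ln 2-H(X^n)].
\end{equation}
So, apart from the term $\ln s$, at most a fraction $L/(L+1)$ of the input
redundancy becomes work. Equality holds in (\ref{shearer}) for independent bits,
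but Section 6 shows that its left side can be far smaller than its right side.

The value of $\epsilon$ in (\ref{main}) cannot be increased. Let the input bits
be i.i.d.\ with a small bias $u=P[X_t=0]-P[X_t=1]$. Use $L$ complete stages with
$s=1$, where stage $i$ has equilibrium bias $(1-i\epsilon)u$. By
(\ref{complete}), up to terms of order $u^4$,
\[
\frac1n\left[\frac{\av{W_n}}{kT}+\Phi_{\epsilon'}(Y^n)\right]
=\frac{u^2}{2}\left[1-L\epsilon^2-\epsilon'(1-L\epsilon)^2\right]
=(1-\epsilon)\frac{u^2}{2}=\frac{\Phi_\epsilon(X^n)}{n},
\]
where we used $\epsilon'(1-L\epsilon)=\epsilon$.

Continuous time is essential, since the proof of (\ref{stage}) splits a stage
into two halves. The discrete--time ratchet of \cite{BMC17a} extracts $kT/e$ per
bit from the tape $0101\ldots$, and $1/e>(\ln 2)/2$. By (\ref{main1}), no single
continuous--time ratchet of any size can match it. This was observed numerically
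in \cite{SSOA19} for $s=2$.

\section{Individual Sequences and the LZ Complexity}

In this section and the next, $\epsilon=1/(L+1)$. Let $\bx=(x_1,x_2,\ldots)$ be
an individual sequence, and let $\ell$ divide $n$. Let $\hat X^\ell$ be drawn
uniformly from the $n/\ell$ consecutive $\ell$--blocks of $x^n$, and write
$\hat H_\ell(x^n)=H(\hat X^\ell)$. The LZ complexity is
$\rho(x^n)=c(x^n)\ln c(x^n)/n$, where $c(x^n)$ counts the phrases in the
incremental parsing of \cite{ZL78}.

We use the following known facts (see \cite{M15} and \cite[Section 2]{M26}). Over
any finite alphabet,
\begin{equation}
\label{lz}
\hat H_\ell(x^n)/\ell\ge\rho(x^n)-\delta(n,\ell),
\end{equation}
where $\delta(n,\ell)\ge 0$ does not depend on the sequence and tends to
$(\ln 2)/\ell$ as $n\to\infty$. Also, $\limsup_n\hat H_\ell(x^n)/\ell$ does not
increase when $\ell$ is replaced by a multiple of $\ell$. Its infimum over $\ell$
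is the complexity $\bar H(\bx)$ mentioned in the Introduction. If the blocks are
replaced by all overlapping windows of length $\ell$, the limit as
$\ell\to\infty$ is again $\bar H(\bx)$.

Consider the random block $\hat X^\ell$ together with the state of the engine at
the start of that block. When the engine runs for $\ell$ cycles from this random
pair, its average work is $(\ell/n)\av{W_n}$. (This averaging over blocks follows
\cite{M15} and \cite{M26}.) Since (\ref{main1}) allows the initial state to be
correlated with the input,
\begin{equation}
\label{indiv}
\frac{\av{W_n}}{nkT}\le\frac{\Phi_\epsilon(\hat X^\ell)+\ln s}{\ell}.
\end{equation}
Combining this with (\ref{shearer}) and (\ref{lz}), we get
\begin{align}
\frac{\av{W_n}}{nkT}&\le\frac{L}{L+1}\left[\ln 2-\frac{\hat H_\ell(x^n)}{\ell}\right]
+\frac{\ln s}{\ell}\label{indivH}\\
&\le\frac{L}{L+1}\,[\ln 2-\rho(x^n)]+\delta(n,\ell)+\frac{\ln s}{\ell}.
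\end{align}
Without the factor $L/(L+1)$, these are the bounds of \cite[Theorem 1]{M26}.

The stronger bound (\ref{indiv}) also has an LZ form. Let $Z^n$ be obtained from
$x^n$ by replacing each bit, independently with probability $\epsilon$, by a
third symbol `?'. Let $\hat Z^\ell$ be obtained from $\hat X^\ell$ in the same
way. Then $H(\hat Z^\ell)=\ell h(\epsilon)+\bE H(\hat X_A)$. The distribution of
$\hat Z^\ell$ is the expected empirical distribution of the blocks of $Z^n$, so
$H(\hat Z^\ell)\ge\bE\hat H_\ell(Z^n)$ by concavity. Using (\ref{lz}) for the
ternary alphabet,
\begin{equation}
\label{lzpunct}
\frac{\av{W_n}}{nkT}\le h(\epsilon)+(1-\epsilon)\ln 2-\bE\rho(Z^n)
+\delta(n,\ell)+\frac{\ln s}{\ell}.
\end{equation}
The first two terms form the entropy rate of a punctured sequence of fair coin
tosses. Thus, work can be extracted only to the extent that the LZ algorithm
compresses the punctured tape better than it compresses punctured noise.

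For infinite sequences, define the $L$--stage work capacity
\begin{equation}
C_L(\bx)=\sup_s\,\liminf_{n\to\infty}\,\sup\frac{\av{W_n}}{nkT}.
\end{equation}
The inner supremum is over all $L$--stage engines with $s$ states and all
distributions of $S_1$, which may be tailored to $x^n$. In (\ref{indivH}), let
$n\to\infty$ and then $\ell\to\infty$ along the factorials. This shows that {\it
for every $\bx$ and $L$,}
\begin{equation}
\label{cap}
C_L(\bx)\le\frac{L}{L+1}\,[\ln 2-\bar H(\bx)].
\end{equation}
No smaller factor is possible, as is seen from typical sequences of the weakly
biased source in Section 4.

For a single ratchet, the best bound can be found at every value of the
complexity. Let $P$ be a binary distribution with entropy $z$, and define
\begin{equation}
\psi(z)=\max_q\Big[H(q)+\sum_xP(x)\ln q(x)\Big].
\end{equation}
In Appendix B, we compute $\psi$ and show that {\it for every $z\in[0,\ln 2]$,}
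\begin{equation}
\label{exact}
\max\{C_1(\bx):\ \bar H(\bx)=z\}=\psi(z).
\end{equation}
The maximum is attained by the two--state device of \cite{M15} on a typical
Bernoulli sequence. Neither memory in the ratchet nor correlations in the tape
can raise it.

\section{Compressible Sequences That Yield Almost No Work}

According to (\ref{cap}), a fraction of the redundancy is always lost. We now
show that essentially all of it may be lost. {\it For every $L$, every rational
$R\in[0,1]$ and every $\gamma>0$, there is a sequence $\bx$ with
$\bar H(\bx)=R\ln 2$ and}
\begin{equation}
\label{codes}
C_L(\bx)\le\left[\ln 2-\bar H(\bx)-\frac{\ln 2}{L+1}\right]_++\gamma.
\end{equation}

The sequence is built from a linear code. Choose a length $r$ for which
$\kappa=Rr$ is an integer. If $X^r$ is uniform on the row space of a binary
$\kappa\times r$ matrix $G$, then $H(X_A)=\rank(G_A)\ln 2$, where $G_A$ consists
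of the columns indexed by $A$. Let $G$ be drawn uniformly at random. For $b\le a$,
the null space of a uniformly random binary $a\times b$ matrix has expected size
$1+(2^b-1)2^{-a}\le 2$. By Jensen's inequality, its expected dimension is at most
one. Hence the expected rank of $G_A$ is at least $\min\{|A|,\kappa\}-1$, and
there is a matrix $G$ for which
\begin{equation}
\label{codephi}
\frac{\Phi_\epsilon(X^r)}{\ln 2}\le\bE[\,|A|-\kappa\,]_++1
\le r[1-\epsilon-R]_++\frac{\sqrt r}{2}+1.
\end{equation}
The last step holds because $|A|$ has mean $(1-\epsilon)r$ and variance at most
$r/4$. If the row space of $G$ has dimension below $\kappa$, enlarge it to
dimension $\kappa$. This decreases none of the entropies $H(X_A)$, so
(\ref{codephi}) remains valid.

Now concatenate independent, uniformly drawn codewords. With probability one, for
every $j$, the empirical distribution of the $jr$--blocks converges to that of
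$j$ independent codewords. Fix a sequence $\bx$ with this property. Then
$\bar H(\bx)=R\ln 2$. The functional $\Phi_\epsilon$ is continuous, and it is
additive over independent vectors. So (\ref{indiv}), with $\ell=jr$, gives
\[
\liminf_{n\to\infty}\,\sup\frac{\av{W_n}}{nkT}\le
\frac{\Phi_\epsilon(X^r)}{r}+\frac{\ln s}{jr}.
\]
Letting $j\to\infty$ removes the dependence on $s$. For large enough $r$,
(\ref{codes}) then follows from (\ref{codephi}).

\medskip\noindent
{\bf Discussion.}
Take $L=1$ and $R=1/2$. A finite--state encoder compresses this tape to half its
length, and the LZ limit is $\frac12kT\ln 2$ per bit. Nevertheless, no ratchet
extracts more than $\gamma kT$ per bit. The ratchet may be chosen after the code,
and it may have enough states to store any number of codewords. The reason is
that the redundancy lies in long parity checks, and hardly any of them survive
the hiding of half the bits. By (\ref{exact}), a Bernoulli sequence of the same
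complexity yields $kT\psi(\frac12\ln 2)>0$ per bit. The LZ complexity therefore
does not determine the work that a ratchet can extract.

\section{Approaching the LZ Limit}

We next show that the loss in (\ref{codes}) has the largest possible order.
{\it There is an absolute constant $c_0$ such that, for every $\bx$ and $L$,}
\begin{equation}
\label{direct}
C_L(\bx)\ge\ln 2-\bar H(\bx)-\frac{c_0}{L}.
\end{equation}
The engine pushes each incoming bit into a shift register, and extracts work from
the bit that drops out. The shift is carried out through auxiliary states, in the
spirit of \cite{WKO19}. The extraction gradually flattens an energy landscape, as
in \cite{M26}. With $L$ fixed, the shift fails in a fixed fraction of the cycles,
so a long register always contains errors. The main task is to show that these
errors cost little.

An idle engine shows that $C_L\ge0$, so we may assume $L\ge6$. Let
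$j=\lfloor L/3\rfloor$, $\beta=\pi/[2(j+1)]$, and $\theta_i=\sin^2(i\beta)$ for
$1\le i\le j$. Put $\eta=\theta_1=1-\theta_j$. Then $\eta\le1/4$ and
$\eta=O(1/L^2)$. Using $d(a\|b)\le(a-b)^2/[b(1-b)]$ and
$\sin\beta\,|\cot(2i\beta)|\le 1/2$,
\begin{equation}
\Gamma\equiv\sum_{i=2}^jd(\theta_{i-1}\|\theta_i)
\le\sum_{i=2}^j4\sin^2\!\beta\,[\cos\beta-\sin\beta\cot(2i\beta)]^2
\le9j\beta^2=O(1/L).
\end{equation}

The internal state consists of a register $m\in\{0,1\}^\nu$ and a flag
$f\in\{0,1\}$. Initially, the register is zero and $f=1$ with probability $\eta$.
Let $w=(x,m_1,\ldots,m_\nu)$ be the tape bit followed by the register, and let
$\Omega w=(m_\nu,x,m_1,\ldots,m_{\nu-1})$. A cycle has three phases, each made of
$j$ complete stages. Any remaining stages are idle.
\begin{enumerate}
\item[(a)] The classes are the pairs $\{(w,f=0),(\Omega w,f=1)\}$. In stage $i$,
the state with $f=1$ has probability $\theta_i$.
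\item[(b)] The classes are the pairs $\{(w,f=0),(w,f=1)\}$. In stage $i$, the
state with $f=0$ has probability $\theta_i$.
\item[(c)] Only the tape bit may change. In stage $i$, its distribution is
$q_i=(1-\theta_i)q(\cdot|m)+\theta_iU$, where $q$ is chosen below.
\end{enumerate}

Let $F_t$ and $F'_t$ be the flag before and after phase (a) of cycle $t$. Each
stage of (a) and (b) draws the flag afresh. Hence all these variables are
independent, with $P[F_t=1]=P[F'_t=0]=\eta$. Phases (a) and (b) replace $w$ by
$\Omega^{N_t}w$, where $N_t=F'_t-F_t$. The $N_t$ are i.i.d., and they take the
values $1$, $0$ and $-1$ with probabilities $(1-\eta)^2$, $2\eta(1-\eta)$ and
$\eta^2$.

By (\ref{complete}), each of phases (a) and (b) yields the work
$kT[h(\theta_j)-h(\theta_1)-\Gamma]=-kT\Gamma$. If phase (c) starts with tape bit
$b$ and register $m$, its work in units of $kT$ is
\[
\ln q_1(b)+H(q_j)-\sum_{i=2}^jD(q_{i-1}\|q_i)
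\ge\ln q(b|m)+\ln(1-\eta)+(1-\eta)\ln 2-\Gamma.
\]
Here we used the concavity of the entropy, and the data processing inequality
$D(q_{i-1}\|q_i)\le d(\theta_{i-1}\|\theta_i)$.

Let $I$ be uniform on $\{1,\ldots,n\}$. Put $X=x_I$ and $N=N_I$, let $M$ be the
register at the start of cycle $I$, and let $(B,M')=\Omega^N(X,M)$. Phase (c) does
not affect the register, so the distribution of $(B,M')$ does not depend on $q$.
We choose $q$ to be the conditional distribution of $B$ given $M'$, and obtain
\begin{equation}
\label{dirwork}
\frac{\av{W_n}}{nkT}\ge\ln 2-H(B|M')-O(1/L).
\end{equation}

We bound $H(B|M')$ in three steps, where $o(1)$ refers to $n\to\infty$ with $\nu$
fixed. Note that $N$ is independent of $(X,M)$. Also, $M'$ is the register at the
start of cycle $I+1$, so the distributions of $M$ and $M'$ are within $1/n$ in
total variation. First,
\begin{equation}
\label{s1}
H(B|M')\le H(X,M)+H(N)-H(M')=H(X|M)+H(N)+o(1).
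\end{equation}

Secondly, let $0\le i\le\nu-2$. The first $i+1$ cells of $M'$ contain $(X,M^i)$,
$M^{i+1}$ or $M_2^{i+2}$, according as $N=1$, $0$ or $-1$. Conditioning on $N$
does not increase their entropy, and so
\[
H(M^{i+1})+o(1)\ge(1-\eta)^2H(X,M^i)+2\eta(1-\eta)H(M^{i+1})+\eta^2H(M_2^{i+2}).
\]
Since $H(M_2^{i+2})\ge H(M^{i+1})-\ln 2$, this gives
$H(X|M^i)\le H(M_{i+1}|M^i)+\zeta+o(1)$, where $\zeta=\eta^2\ln 2/(1-\eta)^2$. Now
use $H(X|M)\le H(X|M^i)$ and average over $i$:
\begin{equation}
\label{s2}
H(X|M)\le\frac{H(M)}{\nu-1}+\zeta+o(1).
\end{equation}

Third, consider the $\ell=\lceil\nu/(1-3\eta)\rceil$ cycles that precede cycle
$I$. (The event $I\le\ell$ contributes only $o(1)$.) Since $\bE N=1-2\eta$, the
probability $\gamma_\nu$ that their shifts sum to less than $\nu$ tends to zero as
$\nu\to\infty$. If the sum is at least $\nu$, all earlier contents have left the
register, and $M$ is a function of the inputs and shifts of these $\ell$ cycles.
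Thus
\begin{equation}
\label{s3}
H(M)\le H(x_{I-\ell}^{I-1})+\ell H(N)+\gamma_\nu\nu\ln 2+o(1).
\end{equation}
The first term on the right is the empirical entropy of overlapping windows.
Combining (\ref{s1})--(\ref{s3}) and using $H(N)\le2h(\eta)$, we get
\[
\limsup_{\nu\to\infty}\,\limsup_{n\to\infty}H(B|M')
\le\frac{\bar H(\bx)+2h(\eta)}{1-3\eta}+2h(\eta)+\zeta
=\bar H(\bx)+O\!\left(\frac{\ln L}{L^2}\right).
\]
Together with (\ref{dirwork}), this proves (\ref{direct}).

\medskip\noindent
{\bf Discussion.}
Let $z$ be a rational multiple of $\ln 2$ in $[0,\ln 2]$. By (\ref{codes}) and
(\ref{direct}), the work that is guaranteed by the complexity $z$ satisfies
\begin{equation}
\left[\ln 2-z-\frac{c_0}{L}\right]_+\le\inf_{\bx:\,\bar H(\bx)=z}C_L(\bx)
\le\left[\ln 2-z-\frac{\ln 2}{L+1}\right]_+.
\end{equation}
We have not determined the best constant here, nor the value of $C_L(\bx)$ for a
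general sequence. Also, the engine of this section is tuned to the sequence, and
its stages share one memory. All our upper bounds apply to cascades of ratchets
with separate memories, but (\ref{direct}) is not claimed for them.

\section{Non--Binary Sequences}

Let the alphabet have $K\ge3$ letters, and replace $\ln 2$ by $\ln K$ in the
definitions of $\Phi_\epsilon$ and $\Psi$. We show that {\it for every $L$--stage
engine and every distribution of $(S_1,X^n)$,}
\begin{equation}
\label{kary}
\av{W_n}\le kT[\Phi_\epsilon(X^n)+\ln s],\qquad
\epsilon=\frac{\alpha_K}{L+1},\qquad\alpha_K=\frac{1-2/K}{\ln(K-1)}.
\end{equation}
The derivation in Section 4 used the binary alphabet only through
(\ref{iterated}). It therefore suffices to prove (\ref{iterated}) with
$\epsilon'=1$ and the present $\epsilon$. We use the logarithmic Sobolev
inequality of Diaconis and Saloff--Coste \cite[Theorem A.1]{DSC96}. It states that
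for every distribution $P$ on $K$ letters, the variance of $\sqrt{KP(X)}$ under
$X\sim U$ is at least $\alpha_KD(P\|U)$.

Define $p_{L+1}(\sigma,x)=p_L(\sigma)/K$ for $\sigma\in\calS$, so that
$\Psi(p_L)=D(p_L\|p_{L+1})$. With $\|\cdot\|$ denoting the Euclidean norm,
\begin{align}
\sum_{i=1}^{L+1}D(p_{i-1}\|p_i)
&\ge\sum_{i=1}^{L+1}\|\sqrt{p_{i-1}}-\sqrt{p_i}\|^2\nonumber\\
&\ge\frac{\|\sqrt{p_0}-\sqrt{p_{L+1}}\|^2}{L+1}\nonumber\\
&\ge\frac{1}{L+1}\sum_\sigma p_0(\sigma)\,
{\rm Var}_U\!\left\{\sqrt{Kp_0(X|\sigma)}\right\}
\ge\frac{\alpha_K}{L+1}\Psi(p_0).
\end{align}
The first inequality follows from $\ln y\le2(\sqrt y-1)$. The second follows from
the triangle and Cauchy--Schwarz inequalities. The third holds because
$p_{L+1}(\sigma,x)$ does not depend on $x$, and the best constant approximation to
a function is its mean. This proves (\ref{kary}).

Eqs.\ (\ref{indiv})--(\ref{lzpunct}) and (\ref{cap}) now carry over, with $\ln K$
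in place of $\ln 2$ and $1-\epsilon$ in place of $L/(L+1)$. An engine that handles
segments of $b$ symbols is an engine over an alphabet of size $K^b$. Hence, for
every cascade of \cite{M26}, the leading term of the converse bound given there can
be multiplied by $1-\alpha_{K^b}/(L+1)$.

\section*{Appendix A}

\noindent
{\it Proof of Eq.\ (\ref{key}).}

We first show that any two distributions $P$ and $Q$ on $\{0,1\}$ satisfy
\begin{equation}
\label{a1}
D(P\|Q)+\ln[1+cD(Q\|U)]\ge\frac{c}{1+c}D(P\|U).
\end{equation}
We may assume that $D(P\|Q)$ is finite. Let $g=Q/U$, whose two values are
$1\pm u$ with $|u|\le1$. By Jensen's inequality,
\begin{align}
\frac{c}{1+c}D(P\|U)-D(P\|Q)
&=\frac{1}{1+c}\sum_xP(x)\ln\frac{U(x)g(x)^{1+c}}{P(x)}\nonumber\\
&\le\frac{1}{1+c}\ln\frac{(1+u)^{1+c}+(1-u)^{1+c}}{2}.
\label{a2}
\end{align}
For $0\le c\le1$ and $i\ge1$,
\[
0\le\binom{1+c}{2i}=\frac{c(1+c)}{(2i)!}\prod_{a=1}^{2i-2}(a-c)
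\le\frac{c(1+c)}{2i(2i-1)}.
\]
On the other hand, $D(Q\|U)=\sum_{i\ge1}u^{2i}/[2i(2i-1)]$. Comparing the two
power series term by term, and then using Bernoulli's inequality,
\[
\frac{(1+u)^{1+c}+(1-u)^{1+c}}{2}\le1+c(1+c)D(Q\|U)\le[1+cD(Q\|U)]^{1+c}.
\]
Substitution in (\ref{a2}) proves (\ref{a1}).

Now let $p$ and $q$ be distributions on $\calS\times\{0,1\}$ with
$D(p\|q)<\infty$. Denote their conditional distributions given $\sigma\in\calS$ by
$P_\sigma$ and $Q_\sigma$, and put $e_\sigma=1+cD(Q_\sigma\|U)$. Since
$\ln y\ge1-1/y$,
\[
\sum_\sigma p(\sigma)\ln\frac{p(\sigma)}{q(\sigma)e_\sigma}
\ge1-\sum_\sigma q(\sigma)e_\sigma=-c\,\Psi(q).
\]
By the chain rule for the divergence and (\ref{a1}), it follows that
\[
D(p\|q)+c\,\Psi(q)\ge\sum_\sigma p(\sigma)[D(P_\sigma\|Q_\sigma)+\ln e_\sigma]
\ge\frac{c}{1+c}\sum_\sigma p(\sigma)D(P_\sigma\|U).
\]
The last sum is $\Psi(p)$, which gives (\ref{key}).

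\section*{Appendix B}

\noindent
{\it The Function $\psi$ and the Proof of Eq.\ (\ref{exact}).}

Let $P$ have bias $a\in[0,1]$, so that $z=h((1+a)/2)$, and let $q$ have bias
$\tanh v$. Then $H(q)+\sum_xP(x)\ln q(x)=(a-\tanh v)v$, which is negative for
$v<0$. The function $\tanh v+v\sech^2v$ increases from $0$ to $1$ on $[0,v^*]$,
where $v^*(1+\tanh v^*)=1$, and it exceeds $1$ for $v>v^*$. So the maximizer is
unique, and
\begin{equation}
a=\tanh v+v\sech^2v,\qquad\psi(z)=v^2\sech^2v,\qquad0\le v\le v^*\approx0.639.
\end{equation}
In particular, $\psi(0)=2v^*-1\approx0.278$.

Since ${\rm d}\psi/{\rm d}a=v$ and ${\rm d}z/{\rm d}a=-\artanh a$, we have
$\psi'(z)=-v/\artanh a<0$. The addition formula for $\tanh$ gives
$\artanh a=v+\artanh y$, where $y=v/(1-v\tanh v)$. Hence
\[
\frac{\artanh a}{v}=1+\frac{\artanh y}{y}\cdot\frac{1}{1-v\tanh v},
\]
which increases with $v$. As $v$ decreases with $z$, so does $\psi'(z)$. Thus
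$\psi$ is decreasing and concave.

Consider an engine with $L=1$, and let $I$ be uniform on $\{1,\ldots,n\}$. Let $p$
and $p'$ be the distributions of $(S_I,x_I)$ and $(S_{I+1},Y_I)$, with conditional
distributions $P_\sigma$ and $Q_\sigma$. The stage takes $p$ to $p'$, and the
marginals of $p$ and $p'$ on $\calS$ are within $1/n$ in total variation. Apply
(\ref{stage}), and drop the divergence between these marginals:
\begin{align*}
\frac{\av{W_n}}{nkT}
&\le\sum_\sigma p(\sigma)\Big[H(Q_\sigma)+\sum_xP_\sigma(x)\ln Q_\sigma(x)\Big]+o(1)\\
&\le\sum_\sigma p(\sigma)\psi(H(P_\sigma))+o(1)\\
&\le\psi(H(x_I|S_I))+o(1).
\end{align*}
The $o(1)$ terms are uniform over the engines with $s$ states.

Next, fix $\ell$. The state $S_{I+i}$ is generated from $(S_I,x_I^{I+i-1})$ and
independent thermal noise. Therefore,
\begin{align*}
\ell H(x_I|S_I)+o(1)&=\sum_{i=0}^{\ell-1}H(x_{I+i}|S_{I+i})\\
&\ge\sum_{i=0}^{\ell-1}H(x_{I+i}|S_I,x_I^{I+i-1})\\
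&\ge H(x_I^{I+\ell-1})-\ln s.
\end{align*}
Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
$C_1(\bx)\le\psi(\bar H(\bx))$.

Conversely, a typical sequence of the memoryless source $P$ has $\bar H(\bx)=z$.
By (\ref{complete}), one complete stage with $s=1$ and the maximizing $q$ extracts
$kT\psi(z)$ per bit from it. This proves (\ref{exact}).

\begin{thebibliography}{99}

\bibitem{AHYKW26}
B.~Ansbacher, H.~Hartle, A.~Yadav, J.~Korbel and D.~H.~Wolpert, ``Finite
relaxation protocols with minimal dissipation,'' arXiv:2608.25207, 2026.

\bibitem{BMC16}
A.~B.~Boyd, D.~Mandal and J.~P.~Crutchfield, ``Identifying functional
thermodynamics in autonomous Maxwellian ratchets,'' {\it New J.\ Phys.}, vol.~18,
023049, 2016.

\bibitem{BMC17a}
A.~B.~Boyd, D.~Mandal and J.~P.~Crutchfield, ``Correlation--powered information
engines and the thermodynamics of self--correction,'' {\it Phys.\ Rev.\ E},
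vol.~95, 012152, 2017.

\bibitem{BMC17b}
A.~B.~Boyd, D.~Mandal and J.~P.~Crutchfield, ``Leveraging environmental
correlations: the thermodynamics of requisite variety,'' {\it J.\ Stat.\ Phys.},
vol.~167, pp.~1555--1585, 2017.

\bibitem{CT06}
T.~M.~Cover and J.~A.~Thomas, {\it Elements of Information Theory}, 2nd ed.,
Wiley, 2006.

\bibitem{DSC96}
P.~Diaconis and L.~Saloff--Coste, ``Logarithmic Sobolev inequalities for finite
Markov chains,'' {\it Ann.\ Appl.\ Probab.}, vol.~6, pp.~695--750, 1996.

\bibitem{Landauer61}
R.~Landauer, ``Irreversibility and heat generation in the computing process,''
{\it IBM J.\ Res.\ Dev.}, vol.~5, pp.~183--191, 1961.

\bibitem{MJ12}
D.~Mandal and C.~Jarzynski, ``Work and information processing in a solvable model
of Maxwell's demon,'' {\it Proc.\ Natl.\ Acad.\ Sci.\ USA}, vol.~109,
pp.~11641--11645, 2012.

\bibitem{M15}
N.~Merhav, ``Sequence complexity and work extraction,'' arXiv:1503.07653, 2015.

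\bibitem{M17}
N.~Merhav, ``Relations between work and entropy production for general
information--driven, finite--state engines,'' arXiv:1611.01965, 2016.

\bibitem{M26}
N.~Merhav, ``Universal work extraction from individual sequences by finite--state
information engines,'' arXiv:2611.33984, 2026.

\bibitem{NSAA85}
J.~Nulton, P.~Salamon, B.~Andresen and Q.~Anmin, ``Quasistatic processes as step
equilibrations,'' {\it J.\ Chem.\ Phys.}, vol.~83, pp.~334--338, 1985.

\bibitem{PW17}
Y.~Polyanskiy and Y.~Wu, ``Strong data--processing inequalities for channels and
Bayesian networks,'' arXiv:1508.06025, 2015.

\bibitem{Sam16}
A.~Samorodnitsky, ``On the entropy of a noisy function,'' {\it IEEE Trans.\
Inform.\ Theory}, vol.~62, pp.~5446--5464, 2016.

\bibitem{SS19}
N.~Shiraishi and K.~Saito, ``Information--theoretical bound of the
irreversibility in thermal relaxation processes,'' {\it Phys.\ Rev.\ Lett.},
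vol.~123, 110603, 2019.

\bibitem{SSOA19}
E.~Stopnitzky, S.~Still, T.~E.~Ouldridge and L.~Altenberg, ``Physical limitations
of work extraction from temporal correlations,'' {\it Phys.\ Rev.\ E}, vol.~99,
042115, 2019.

\bibitem{Szilard29}
L.~Szilard, ``\"Uber die Entropieverminderung in einem thermodynamischen System
bei Eingriffen intelligenter Wesen,'' {\it Z.\ Phys.}, vol.~53, pp.~840--856,
1929.

\bibitem{WKO19}
D.~H.~Wolpert, A.~Kolchinsky and J.~A.~Owen, ``A space--time tradeoff for
implementing a function with master equation dynamics,'' {\it Nat.\ Commun.},
vol.~10, 1727, 2019.

\bibitem{ZL78}
J.~Ziv and A.~Lempel, ``Compression of individual sequences via variable--rate
coding,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~24, pp.~530--536, 1978.

\end{thebibliography}

\end{document}
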